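# Sharp limits on the enhancement of quantum absorption refrigerators by noise-induced coherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far noise-induced coherence can raise the stationary cooling flux of a refrigerator above the value given by the corresponding Pauli rate equation. For every machine whose levels form a single cycle and whose steady state is unique, the gain is at most $e^{(2N-1)\mathcal A}$. Here $\mathcal A$ is the entropy produced per cycle and $N$ is the smallest degeneracy. The bound is sharp for all $\mathcal A$ and $N$. For the two refrigerators of Holubec and Novotný, with a $d$-fold upper level, we find the exact maximum gain at all temperatures. It never exceeds $(d+2)/3$, and the efficiency is never improved. One additional state removes this ceiling: a refrigerator with two doublets achieves a gain above $e^{\mathcal A}/5$. Both sharp bounds are approached by effectively classical machines.

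## 1 Introduction

Thermal baths at different temperatures can create and maintain coherence between degenerate levels. Scully and coworkers [1,2] showed that this *noise-induced coherence* can increase the power of a heat engine. Since no work is spent on preparing it, the effect has been studied in many models [3].

Holubec and Novotný [4] brought the effect to absorption refrigerators. For a four-level medium with an upper doublet, they found that the cooling flux grows by a factor $4/3$ in a particular limit. Their numerical examples showed no improvement of the efficiency. The examples also suggested that machines which reduce to a rate equation in a rotated basis gain as much as those which do not.

Later work treated fluctuations [5], decoherence [6] and the nonlinear response of a double-dot engine [7]. Classical machines with modified rates were shown to reproduce the mean currents of broad classes of coherent ones [8,9]. The available general bounds address related questions. Ref. [10] compares a degenerate V-system with a two-level machine, and there the largest boost requires initially empty dark states. Ref. [11] treats periodically driven engines in linear response, and Ref. [12] bounds the ratio of the squared current to the dissipation. To our knowledge, the largest stationary gain over all couplings has not been determined, even for the model of Ref. [4].

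In this paper, we determine it for that model and for the class of all single-cycle machines. The main results are the universal bound (12), the exact maximum (19) for one degenerate level, and the unbounded gain (21) for two doublets.

Sec. 2 introduces the master equation and Sec. 3 the refrigerators. In Sec. 4 we describe the steady state as an electric network with operator-valued potentials. Sec. 5 contains the results and Sec. 6 the conclusions. The Appendix constructs machines that approach the universal bound.

## 2 Master equation for a cycle of degenerate levels

### 2.1 Coherent machine and its classical counterpart

We set $\hbar=k_B=1$. The system has levels $k=0,\dots,n-1$, $n\ge2$, with energies $E_k$ and degeneracies $N_k$. Level $n$ is identified with level $0$. Link $k=1,\dots,n$ joins levels $k-1$ and $k$ and is driven by a bath at temperature $T_k$. A forward jump gives this bath the entropy $s_k=(E_{k-1}-E_k)/T_k$.

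With Lamb shifts neglected as in Ref. [4], the secular weak-coupling master equation [13] is

$$
\dot\rho=\sum_{k,\mu}\Big(\mathcal D[L_{k\mu}]+e^{-s_k}\mathcal D[L_{k\mu}^\dagger]\Big)\rho,
\qquad
\mathcal D[L]\rho=L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\}. \tag{1}
$$

The operators $L_{k\mu}$ map level $k-1$ to level $k$ and are otherwise arbitrary. The index $\mu$ labels any finite number of coupling channels, such as polarizations. The blocks $\rho_k$ of $\rho$ within the individual levels obey closed equations, and only these blocks are needed.

We fix a *reference basis* in each level. The *classical counterpart* of the machine is the Pauli equation with forward rates $\sum_\mu|\langle\beta|L_{k\mu}|\alpha\rangle|^2$ and backward rates $e^{-s_k}$ times these. Equivalently, it is Eq. (1) with every matrix element of every $L_{k\mu}$ turned into a separate channel. This is the no-coherence limit $\gamma_{12}=0$ used as the benchmark in Ref. [4]. We mark its quantities by a superscript $0$.

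We call a machine *effectively classical* if its populations decouple from its coherences in some basis, which need not be the reference one.

### 2.2 Assumptions

We orient the cycle so that its affinity is positive,

$$
\mathcal A=\sum_{k=1}^n s_k>0 .
$$

We also assume that the machine is *irreducible*. This means that if projectors $P_0,\dots,P_n=P_0$ on the levels satisfy $P_kL_{k\mu}=L_{k\mu}P_{k-1}$ for all $k,\mu$, then they are all zero or all equal to the identity. The assumption excludes exact dark states, for which the long-time flux depends on the preparation. Nearly dark states are allowed.

The counterpart is then irreducible too, because each $L_{k\mu}$ is a sum of the counterpart's jump operators.

## 3 Refrigerators: Definitions

In the steady state, the same probability current $j$ flows through all links. Link $k$ draws the heat flux $(E_k-E_{k-1})j$ from its bath, and the entropy production is $\sigma=\mathcal Aj$. The *gain* in the cooling flux is therefore $q_c/q_c^0=j/j^0$.

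The simplest absorption refrigerator has $n=3$ and baths at $T_c<T_m<T_h$. The hot bath excites the intermediate level to the upper level across a gap $\omega_h$. The medium bath relaxes the upper level to the ground level across $\omega_m=\omega_h+\omega_c$. The cold bath returns the system to the intermediate level across $\omega_c$. We write

$$
a=e^{-\omega_h/T_h},\qquad b=e^{-\omega_m/T_m},\qquad c=e^{-\omega_c/T_c},\qquad e^{\mathcal A}=\frac{ac}{b}. \tag{2}
$$

The A-type refrigerator of Ref. [4] is this cycle with a doublet as the upper level. In the B-type refrigerator, the medium bath also drives the other two transitions. This model has heat leaks and is not of the form (1), so we treat it separately in Sec. 5.2.

## 4 Thermodynamics: The steady state as an electric network

### 4.1 Potentials and current

Define the weights $w_0=1$ and $w_k=w_{k-1}e^{s_k}$, so that $w_n=e^{\mathcal A}$. Introduce the operator-valued *potentials*

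$$
u_k=\rho_k/w_k\quad(k=0,\dots,n),\qquad u_n=e^{-\mathcal A}u_0 . \tag{3}
$$

Level $0$ thus appears twice, as the start and as the end of the cycle.

With $M=M_{k\mu}=\sqrt{w_{k-1}}\,L_{k\mu}$, the channel $(k,\mu)$ contributes

$$
Mu_{k-1}M^\dagger-\tfrac12\{MM^\dagger,u_k\}\ \text{ to }\dot\rho_k,
\qquad
M^\dagger u_kM-\tfrac12\{M^\dagger M,u_{k-1}\}\ \text{ to }\dot\rho_{k-1}. \tag{4}
$$

A *chain* is a sequence $Y=(Y_0,\dots,Y_n)$ of Hermitian operators on the levels. On chains we define the positive semidefinite symmetric form

$$
\mathcal E(Y,Y')=\sum_{k,\mu}\operatorname{Re}\operatorname{Tr}\big[(\partial_{k\mu}Y)^\dagger\,\partial_{k\mu}Y'\big],
\qquad
\partial_{k\mu}Y=M_{k\mu}Y_{k-1}-Y_kM_{k\mu}. \tag{5}
$$

This is the Dirichlet form familiar from quantum detailed balance [14], applied here to the cycle cut open at level $0$.

Expanding Eq. (5) and comparing with Eq. (4) gives

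$$
\frac{d}{dt}\sum_{k=0}^{n-1}\operatorname{Tr}Y_k\rho_k=-\mathcal E(Y,u)\qquad\text{if }Y_n=Y_0 .
$$

For the step chain equal to $\mathbb 1$ before link $k$ and to $0$ after it, $\mathcal E(Y,u)=\sum_\mu\operatorname{Tr}(Mu_{k-1}M^\dagger-M^\dagger u_kM)$. This is the current through link $k$. Adding the two types of chains, we obtain in the steady state

$$
\mathcal E(Y,u)=yj\qquad\text{whenever }Y_0-Y_n=y\mathbb 1 . \tag{6}
$$

We will also use functions of the potentials, $f(u)=(f(u_0),\dots,f(u_n))$. Let $|\alpha\rangle$ and $|\beta\rangle$ be eigenvectors of $u_{k-1}$ and $u_k$, with eigenvalues $u_\alpha$ and $u_\beta$. Then

$$
\mathcal E\big(f(u),g(u)\big)=\sum_{k,\mu}\sum_{\alpha,\beta}|\langle\beta|M_{k\mu}|\alpha\rangle|^2\,[f(u_\alpha)-f(u_\beta)]\,[g(u_\alpha)-g(u_\beta)]. \tag{7}
$$

Finally, consider chains that are diagonal in the reference basis. For them, $\mathcal E$ depends only on the Pauli rates, so it is the same for the machine and its counterpart. The two machines therefore share the conductance

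$$
C=\min\{\mathcal E(Y,Y):\ Y\text{ diagonal},\ Y_0-Y_n=\mathbb 1\}. \tag{8}
$$

### 4.2 Spread of the potentials

For classical jump processes, ratios of stationary occupations are bounded by the heat released along paths [16]. We need a similar bound for Eq. (1).

Let $u_{\min}$ and $u_{\max}$ be the extreme eigenvalues among all of $u_0,\dots,u_n$ in a steady state. By Eq. (3) and normalization, $u_{\min}<u_{\max}$. Let $\lambda_1,\dots,\lambda_{N_0}$ be the eigenvalues of $u_0$.

Take $\theta\in[u_{\min},u_{\max})$, and let $P$ be the chain of spectral projectors of $u$ onto eigenvalues larger than $\theta$. This chain is neither zero nor the identity.

Suppose that $\theta$ lies in none of the intervals $[e^{-\mathcal A}\lambda_i,\lambda_i)$. Then $P_0=P_n$, and Eq. (6) gives $\mathcal E(P,u)=0$. In Eq. (7), all terms of $\mathcal E(P,u)$ are non-negative. Hence $\langle\beta|M_{k\mu}|\alpha\rangle=0$ whenever exactly one of $u_\alpha,u_\beta$ exceeds $\theta$. This says that $P_kM_{k\mu}=M_{k\mu}P_{k-1}$, which contradicts irreducibility.

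The $N_0$ intervals thus cover $[u_{\min},u_{\max})$. None of them contains zero, and each nonempty one has length $\mathcal A$ on the logarithmic scale. We conclude that

$$
u_{\min}>0,\qquad u_{\max}\le e^{N_0\mathcal A}u_{\min}. \tag{9}
$$

In particular, the steady state is unique. Otherwise the line through two steady states would contain a singular one.

### 4.3 Bounds on the current

For $\lambda>0$, let $\phi_\lambda$ be the piecewise linear function on $(0,\infty)$ that interpolates the values $\phi_\lambda(\lambda e^{\ell\mathcal A})=\ell$ for all integers $\ell$. It is increasing and concave, and it obeys $\phi_\lambda(x)-\phi_\lambda(e^{-\mathcal A}x)=1$. By Eqs. (3) and (6),

$$
j=\mathcal E\big(\phi_\lambda(u),u\big).
$$

First choose $\lambda=u_{\max}$. On $(0,\lambda]$, the slope of $\phi_\lambda$ is at least $1/[(1-e^{-\mathcal A})\lambda]$. Eq. (7) then gives $\mathcal E(u,u)\le(1-e^{-\mathcal A})u_{\max}\,j$, and in particular $j\ge0$. For the minimizer $Y$ in Eq. (8), the Cauchy–Schwarz inequality gives $j^2=\mathcal E(Y,u)^2\le C\,\mathcal E(u,u)$. Together,

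$$
j\le(1-e^{-\mathcal A})\,u_{\max}\,C . \tag{10}
$$

Next consider the counterpart and choose $\lambda=u^0_{\min}$. On $[\lambda,\infty)$, the slope of $\phi_\lambda$ is at most $1/[(e^{\mathcal A}-1)\lambda]$. The chain $Y=\phi_\lambda(u^0)$ is diagonal and admissible in Eq. (8). Eq. (7) gives $C\le\mathcal E(Y,Y)\le j^0/[(e^{\mathcal A}-1)\lambda]$, that is,

$$
j^0\ge(e^{\mathcal A}-1)\,u^0_{\min}\,C . \tag{11}
$$

### 4.4 Effectively classical machines: dephasing as a short circuit

Choose a second orthonormal basis in each level and call its vectors *nodes*. To an edge of conductance $\kappa$ between a node $x$ of level $k-1$ and a node $y$ of level $k$, assign its own channel $M=\sqrt\kappa\,|y\rangle\langle x|$. The resulting machine is effectively classical. It is irreducible if the graph is connected.

Its steady state obeys Kirchhoff's law with the edge currents $\kappa(u_x-u_y)$. A node $x$ of level $0$ has the potential $u_x$ as a start and $e^{-\mathcal A}u_x$ as an end. In the latter role we denote it by $x'$. An edge that lies on no cycle carries no current, so its endpoints have equal potentials.

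Now let the reference basis coincide with the nodes, except on certain *blocks* of nodes within a level, where it is their discrete Fourier transform. In the counterpart, each of the $r$ reference states of a block receives the fraction $1/r$ of every edge attached to the block. These states therefore have equal potentials. The block acts as a single node, counted $r$ times in the normalization. Passing to the counterpart thus short-circuits each block, in the sense of electric network theory [15].

## 5 Refrigerators: Results

### 5.1 Arbitrary cycle: universal bound

Any level can serve as level $0$, so we choose one with the smallest degeneracy $N=\min_kN_k$. Put $Z=\sum_{k=0}^{n-1}w_kN_k$. Normalization implies $u_{\min}\le1/Z\le u_{\max}$ for both machines. By Eq. (9),

$$
u_{\max}\le e^{N\mathcal A}/Z,\qquad u^0_{\min}\ge e^{-N\mathcal A}/Z .
$$

Inserting these into Eqs. (10) and (11), we arrive at our main result. *For every irreducible single-cycle machine and every reference basis,*

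$$
\boxed{\,j\le e^{(2N-1)\mathcal A}\,j^0\,} \tag{12}
$$

*The factor cannot be lowered for any $n$, any $N$, or any energies and temperatures with $\mathcal A>0$.* The second statement is proved in the Appendix, using effectively classical machines in which the other levels are highly degenerate.

The bound does not depend on the couplings or on the larger degeneracies. If just one level is nondegenerate, then $q_c\le e^{\mathcal A}q_c^0$. Doubling the cooling flux then costs an entropy production of at least $\ln2$ per cycle.

For the refrigerator (2), let $\varepsilon=\omega_c/\omega_h$ be the efficiency and $\varepsilon_C$ its Carnot value. Then

$$
\ln\frac{q_c}{q_c^0}\le(2N-1)\,\omega_h\Big(\frac1{T_m}-\frac1{T_h}\Big)\Big(1-\frac{\varepsilon}{\varepsilon_C}\Big). \tag{13}
$$

Any enhancement is thus a nonlinear effect, and it disappears at the Carnot point. This agrees with the behavior of the particular engine studied in Ref. [7].

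The bound also survives level splittings and pure dephasing. Add $-i[h,\rho]+\sum_\nu\mathcal D[D_\nu]\rho$ to Eq. (1), with $h$ and $D_\nu$ Hermitian and diagonal in the reference basis. The counterpart is unchanged. The dephasing adds

$$
\tfrac12\sum_\nu\sum_{k=0}^{n-1}w_k\operatorname{Re}\operatorname{Tr}\big([D_\nu,Y_k]^\dagger[D_\nu,Y'_k]\big)
$$

to $\mathcal E$. These terms have the structure (7) and vanish on diagonal chains. The Hamiltonian adds terms proportional to $\operatorname{Tr}(Y_k[h,u_k])$ to Eq. (6). They vanish for diagonal chains and for functions of $u$, which are the only chains used above. Hence Eqs. (9)–(12) remain valid.

### 5.2 One degenerate level: exact maximum

We now treat both refrigerators of Ref. [4], with an upper level of any degeneracy $d$ and without added splitting or dephasing. Let $p_3$ and $p_4$ be the ground and intermediate populations, and let $\varrho$ be the upper block of the density matrix.

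Emission from the upper level to the intermediate and ground levels is described by positive semidefinite $d\times d$ matrices $\Gamma_h$ and $\Gamma_m$. We assume $K=\Gamma_h+\Gamma_m>0$, which excludes dark states. The intermediate level decays to the ground level at the rate $\gamma>0$.

In the B-type refrigerator we give each bath its own dissipator, as in the definition of the heat fluxes in Ref. [4]. The hot and cold baths then provide fractions $\nu_h,\nu_c\in(0,1]$ of $\Gamma_h$ and $\gamma$, which are fixed by the gaps and temperatures. The medium bath provides the rest. The effective Boltzmann factors are

$$
\bar a=\nu_ha+(1-\nu_h)e^{-\omega_h/T_m}\le a,\qquad
\bar c=\nu_cc+(1-\nu_c)e^{-\omega_c/T_m}\ge c .
$$

The A-type refrigerator is the case $\nu_h=\nu_c=1$. In both cases the steady state satisfies

$$
\tfrac12\{K,\varrho\}=\bar ap_4\Gamma_h+bp_3\Gamma_m,\qquad
\gamma(\bar cp_3-p_4)=\bar ap_4\operatorname{Tr}\Gamma_h-\operatorname{Tr}\Gamma_h\varrho, \tag{14}
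$$

and the heat fluxes are

$$
q_c=\omega_c\nu_c\gamma(cp_3-p_4),\qquad
q_h=\omega_h\nu_h\big(ap_4\operatorname{Tr}\Gamma_h-\operatorname{Tr}\Gamma_h\varrho\big).
$$

The counterpart is obtained by deleting the off-diagonal elements of $\Gamma_h$ and $\Gamma_m$.

Let $X$ be the unique solution of $\frac12\{K,X\}=\Gamma_h$. The first equation in (14) gives $\varrho=bp_3\mathbb 1+(\bar ap_4-bp_3)X$. The coherence therefore enters through only two numbers,

$$
G=\operatorname{Tr}\Gamma_h(\mathbb 1-X),\qquad \tau=\operatorname{Tr}X=\operatorname{Tr}\Gamma_hK^{-1}.
$$

With $t=p_4/p_3$, the second equation in (14) and the normalization give

$$
t=\frac{\gamma\bar c+Gb}{\gamma+G\bar a},\qquad
q_c=\frac{\omega_c\nu_c\gamma\,(c-t)}{1+t+db+\tau(\bar at-b)} . \tag{15}
$$

Let us compare $G$ and $\tau$ with their classical values. The convex functional $\operatorname{Tr}[\Gamma_h(\mathbb 1-Y)^2+\Gamma_mY^2]$ of a Hermitian matrix $Y$ is stationary at $Y=X$, where it equals $G$. Its minimum over diagonal $Y$ is $G^0$. Therefore

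$$
0\le G\le G^0 . \tag{16}
$$

Further, $K^{-1/2}\Gamma_hK^{-1/2}$ is positive semidefinite with trace $\tau$, so that $\Gamma_h\le\tau K$. Also $\Gamma_h\le K$. It follows that

$$
\tau^0=\sum_{i=1}^d\frac{(\Gamma_h)_{ii}}{K_{ii}}\le d\,\tau_*,\qquad \tau_*=\min(1,\tau). \tag{17}
$$

Coherence thus never improves the conductance of the upper level. It can help only by reducing the population stored there, and by a limited amount.

By Eq. (15), $t$ is a weighted mean of $\bar c$ and $b/\bar a$, while cooling requires $t<c\le\bar c$. Cooling is therefore possible only if $\bar ac>b$, which we assume from now on. Then $t$ decreases with $G$. Whenever the coherent machine cools, Eq. (16) gives

$$
b/\bar a<t^0\le t<c ,
$$

so its counterpart cools as well. Put $W=1+t^0+db$ and $V=\bar at^0-b>0$. Eqs. (15) and (17) yield

$$
\frac{q_c}{q_c^0}\le\frac{W+\tau^0V}{W+\tau V}\le\frac{W+d\,\tau_*V}{W+\tau_*V}\le\frac{W+dV}{W+V}. \tag{18}
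$$

The last expression does not decrease with $V/W$, and $V/W$ increases with $t^0<c$. Replacing $t^0$ by $c$, we obtain

$$
\boxed{\,\frac{q_c}{q_c^0}\le R_d=\frac{1+c+d\,\bar ac}{1+c+\bar ac+(d-1)b}\le\frac{d+2}{3}\,} \tag{19}
$$

The second inequality follows from $R_d-1\le(d-1)\bar ac/(1+c+\bar ac)$ and $\bar ac\le c\le1$.

To see that $R_d$ is the exact supremum, let $\Pi$ project onto the uniform superposition of the reference states. Choose the commuting, and hence effectively classical, couplings

$$
\Gamma_h=\Lambda\Pi,\qquad \Gamma_m=\Pi+\eta(\mathbb 1-\Pi).
$$

They give $G=\tau=\Lambda/(\Lambda+1)$. With $\xi=1+(d-1)\eta$, the counterpart has $G^0=\Lambda\xi/(\Lambda+\xi)$ and $\tau^0=d\Lambda/(\Lambda+\xi)$.

For $\eta\to0$, we find $t^0\to t$, and the gain tends to $(W+d\tau V)/(W+\tau V)$. By a choice of $\gamma$, we can place $t$ anywhere in $(b/\bar a,c)$. Letting $t\to c$ and $\Lambda\to\infty$ then gives $R_d$.

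For $d=2$, $\bar a\to1$, $b\to0$ and $c=n_c/(n_c+1)$, where $n_c$ is the photon number of the cold bath, $R_2$ becomes $(1+4n_c)/(1+3n_c)$. This is the ratio found in Ref. [4]. Eq. (19) shows that its limit $4/3$ cannot be exceeded for any dipole strengths, orientations, relative phases or temperatures.

The numerical example of Ref. [4] has $T_c=34$ K, $T_m=35$ K, $T_h=5000$ K, $\omega_c=1$ meV and $\omega_m=10$ meV. These values give $a\approx0.979$, $b\approx0.0363$ and $c\approx0.711$. For the A-type refrigerator, $R_2\approx1.27$, just above the reported gain of about $25\%$.

The efficiency follows from Eq. (14):

$$
\frac{q_h}{q_c}=\frac{\omega_h\nu_h}{\omega_c\nu_c}\left[1+\frac{\bar c-c}{c-t}+\frac{(a-\bar a)\,t\operatorname{Tr}\Gamma_h}{\gamma\,(c-t)}\right]. \tag{20}
$$

The right-hand side does not decrease with $t$, and $\operatorname{Tr}\Gamma_h$ is the same for both machines. Since $t\ge t^0$, we have $q_c/q_h\le q_c^0/q_h^0$. The identity

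$$
\frac{\sigma}{q_c}=\Big(\frac1{T_m}-\frac1{T_h}\Big)\frac{q_h}{q_c}-\Big(\frac1{T_c}-\frac1{T_m}\Big)
$$

then gives $q_c/\sigma\le q_c^0/\sigma^0$. This proves, for all parameters at which the refrigerator cools, the numerical observation of Ref. [4] that coherence improves neither figure of merit.

### 5.3 Two doublets: unbounded gain

For the A-type refrigerator, the first inequality in Eq. (19) uses only $a,b,c>0$ and $ac>b$. By cyclic relabeling, it applies whichever of the three levels is the degenerate one. Since $R_2<2$, a single doublet can never double the cooling flux of the cycle (2).

Two doublets behave differently. Let level $0$ be the intermediate state $x$, level $1$ an upper doublet with nodes $e_1,e_2$, and level $2$ a ground doublet with nodes $g_1,g_2$. The weights are $w_1=a$ and $w_2=a/b$. In the notation of Sec. 4.4, take the following edges:

| edge | $x$–$e_1$ | $e_1$–$g_1$ | $g_1$–$x'$ | $e_2$–$g_2$ | $g_2$–$x'$ |
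|---|---|---|---|---|---|
| bath | hot | medium | cold | medium | cold |
| conductance | $\Lambda$ | $1$ | $\Lambda$ | $1$ | $\eta$ |

Let $\{e_1,e_2\}$ form a block. The graph is connected, so the steady state is unique. We set $u_x=1$, normalize afterwards, and let $\Lambda\to\infty$ and $\eta\to0$. In both machines, the unnormalized current then tends to $1-e^{-\mathcal A}$.

In the coherent machine, the branch $e_2$–$g_2$–$x'$ is a dead end. Thus $e_1$ has the potential $1$, while $e_2$, $g_1$ and $g_2$ have the potential $e^{-\mathcal A}$. The normalization constant is $1+a+(b+2)/c$.

In the counterpart, the two upper nodes are short-circuited. Both upper states and $g_2$ now have the potential $1$, and only $g_1$ remains at $e^{-\mathcal A}$. The normalization constant is $1+2a+a/b+1/c$.

The gain is the ratio of these constants,

$$
\frac{q_c}{q_c^0}\to\frac{e^{\mathcal A}+1+c(1+2a)}{2+b+c(1+a)}>\frac{e^{\mathcal A}}{5}. \tag{21}
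$$

This five-state refrigerator comes within a factor of five of the universal bound (12), and its gain diverges with $\mathcal A$. For the temperatures and gaps quoted above, Eq. (21) gives about $6.5$, compared with $1.27$ for one doublet.

The mechanism is simple. In the counterpart, the hot bath pumps the system into the long-lived state $g_2$, where it is trapped. In the coherent machine, interference closes the route into this trap.

## 6 Conclusions

We have shown that the entropy produced per cycle limits the benefit of noise-induced coherence. For all irreducible single-cycle machines, the sharp bound on the gain is $e^{(2N-1)\mathcal A}$. For the refrigerators of Ref. [4], the gain of $4/3$ is the absolute maximum, and the efficiency cannot be improved. This ceiling comes from having a single doublet, since a second doublet permits arbitrarily large gains.

The bounds hold for machines with irreducibly coupled populations and coherences, yet effectively classical machines already approach them. As far as the largest gain is concerned, this proves the suggestion of Ref. [4] that irreducible quantum dynamics adds nothing.

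The gain is measured against the Pauli equation in a prescribed basis, and it is not an advantage over all classical devices. By Eqs. (6) and (7), the Pauli equation in the eigenbasis of the steady state carries the same current, in line with Refs. [8,9,17].

Two questions remain open. One is the exact maximum at fixed degeneracies when neighboring levels are degenerate; for the two-doublet refrigerator we have located it between $e^{\mathcal A}/5$ and $e^{\mathcal A}$. The other is the extension of Eq. (12) to machines with several independent affinities.

## Appendix: Machines approaching the universal bound

Fix $n$, the entropies $s_k$ and $N$. Level $0$ consists of the nodes $1,\dots,N$. A *wire* from $i$ to $l'$ is a path of $n$ edges that passes through new nodes in levels $1,\dots,n-1$. A *switch* is a wire whose level-1 node is split into a block of two nodes. One of them is attached to $i$ and the other to the rest of the path. By Sec. 4.4, a switch consists of two dead ends in the coherent machine and acts as a wire in the counterpart.

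The network has four parts.

1. A main wire from $1$ to $1'$, with edge conductances $1$.
2. For $i=1,\dots,N-1$, a wire from $i+1$ to $i'$, with edge conductances $\eta$.
3. For $i=1,\dots,N-1$, a switch from $i$ to $(i+1)'$, with edge conductances $1$.
4. A block $\{y_0,y_1,\dots,y_r\}$ in level 1. The node $y_0$ is joined to $N$ with conductance $1$. The nodes $y_1,\dots,y_r$ are joined to one common node of level 2, from which a path through new nodes continues to $N'$. All these latter edges have conductance $\eta$. For $n=2$, the common node is $N'$ itself.

The graph is connected, so the machine is irreducible. Every other level has more than $N$ nodes, so $N$ is the smallest degeneracy. We fix the potential of node $1$ to unity and normalize afterwards.

In the coherent machine, the main wire is the only cycle. It carries the unnormalized current $I=(1-e^{-\mathcal A})/n$, and no other edge carries any current. The wires of part 2 give node $i$ the potential $e^{-(i-1)\mathcal A}$. The nodes $y_1,\dots,y_r$ therefore have the potential $e^{-N\mathcal A}$, and

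$$
j=\frac{I}{r\,w_1e^{-N\mathcal A}+Z_1},
$$

where $Z_1$ depends on neither $r$ nor $\eta$.

In the counterpart, let $\eta\to0$ at fixed $r$. By Eq. (9), all potentials remain bounded, so the currents through the weak edges vanish. Every limit point of the potentials thus solves Kirchhoff's law on the subgraph of unit edges.

This subgraph consists of the main wire, the closed switches and the short-circuited block of part 4. It is connected, and its only cycle is again the main wire, which carries the current $I$. The switches give node $i$ the potential $e^{(i-1)\mathcal A}$. The whole block then has the potential $e^{(N-1)\mathcal A}$. Keeping only its contribution to the normalization, we obtain

$$
\liminf_{\eta\to0}\frac{j}{j^0}\ge\frac{(r+1)\,w_1e^{(N-1)\mathcal A}}{r\,w_1e^{-N\mathcal A}+Z_1}.
$$

For $r\to\infty$, the right-hand side tends to $e^{(2N-1)\mathcal A}$. Hence the factor in Eq. (12) is optimal.

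## References

1. M.O. Scully, K.R. Chapin, K.E. Dorfman, M.B. Kim, A. Svidzinsky, Proc. Natl. Acad. Sci. USA **108**, 15097 (2011)
2. K.E. Dorfman, D.V. Voronine, S. Mukamel, M.O. Scully, Proc. Natl. Acad. Sci. USA **110**, 2746 (2013)
3. C.L. Latune, I. Sinayskiy, F. Petruccione, arXiv:2006.01166
4. V. Holubec, T. Novotný, J. Low Temp. Phys. **192**, 147 (2018), arXiv:1804.03916
5. V. Holubec, T. Novotný, J. Chem. Phys. **151**, 044108 (2019), arXiv:1905.10894
6. M. Kilgour, D. Segal, Phys. Rev. E **98**, 012117 (2018)
7. J. Um, K.E. Dorfman, H. Park, arXiv:2111.09582
8. J.O. González, J.P. Palao, D. Alonso, L.A. Correa, Phys. Rev. E **99**, 062102 (2019)
9. J.A. Almanza-Marrero, G. Manzano, arXiv:2403.19280
10. D. Gelbwaser-Klimovsky, W. Niedenzu, P. Brumer, G. Kurizki, Sci. Rep. **5**, 14413 (2015); W. Niedenzu, D. Gelbwaser-Klimovsky, G. Kurizki, Phys. Rev. E **92**, 042123 (2015)
11. K. Brandner, M. Bauer, U. Seifert, Phys. Rev. Lett. **119**, 170602 (2017)
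12. H. Tajima, K. Funo, Phys. Rev. Lett. **127**, 190604 (2021)
13. H.P. Breuer, F. Petruccione, *The Theory of Open Quantum Systems* (Oxford University Press, 2002)
14. R. Alicki, Rep. Math. Phys. **10**, 249 (1976); E.A. Carlen, J. Maas, J. Funct. Anal. **273**, 1810 (2017)
15. P.G. Doyle, J.L. Snell, *Random Walks and Electric Networks* (Mathematical Association of America, 1984)
16. C. Maes, K. Netočný, Ann. Henri Poincaré **14**, 1193 (2013), arXiv:1207.1122
17. M. Esposito, S. Mukamel, Phys. Rev. E **73**, 046129 (2006)
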